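\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cores}{cor}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bd}{\mathbf d}
\newcommand{\cB}{\mathcal B}
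\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[The Brauer class on the Picard scheme of a nodal curve]{Period and index of the Brauer class\\ on the Picard scheme of a nodal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The obstruction to a tautological line bundle for a curve is a Brauer class on its Picard scheme. For generic totally degenerate curves, Ma bounded its period from below using loops in the dual graph. We compute the period and the index exactly. On $\Pic^0$ of any totally degenerate curve over any field, both equal the gcd of the sizes of the Galois orbits of vertices and edges of the dual graph. This follows from a formula valid for all nodal curves. We also compute both invariants for the generic curve of every stratum of $\overline{\cM}_{g,n}$, in every multidegree and characteristic. Finally, we show that Ma's algebra attached to the truncated icosahedron has period and index $60$ and is not cyclic.
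\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a proper, geometrically connected nodal curve over a field $k$. Let $\Gamma$ be the dual graph of $X_{k^{\rm sep}}$, with vertex set $V$ and set of unoriented edges $E$, and put
\[S=V\sqcup E.\]
The group $\Pi=\Gal(k^{\rm sep}/k)$ acts on $S$. Write $k_s\subset k^{\rm sep}$ for the field of definition of $s\in S$. For $v\in V$, let $C_v/k_v$ be the normalization of the corresponding component. We call $X$ \emph{totally degenerate} if every $C_v$ has genus $0$.

For a $\Pi$-invariant multidegree $\bd\in\Z^V$, the stack of line bundles of multidegree $\bd$ is a $\Gm$-gerbe over $\Pic^{\bd}_{X/k}$. Its class
\[\alpha_X^{\bd}\in\Br(\Pic^{\bd}_{X/k})\]
is the obstruction to a tautological line bundle on $X\times\Pic^{\bd}_{X/k}$. We write $\alpha_X$ when $\bd=0$; up to sign, this is the class studied in \cite{Ma}. As there, period and index are computed at the generic point.

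\subsection*{Previous results}
Let $\Gamma$ have all valences at least $4$, and let $X$ be the generic totally degenerate curve with dual graph $\Gamma$ over a base field $k_0$. The main theorem of Ma \cite[Theorem 4.3]{Ma} is a lower bound: if $\sigma\in\Aut\Gamma$ has order $m$ and acts as a rotation of order $m$ on a simple loop spanning a $\langle\sigma\rangle$-direct summand of $H_1(\Gamma,\Z)$, then $m\mid\per\alpha_X$. He also shows that $\ind\alpha_X$ divides $g-1$, and divides $e_0$ and $2v_0$ for every invariant subgraph with $e_0$ edges and $v_0$ vertices \cite[Theorems 4.1, 4.2]{Ma}. I know of no later improvement of these bounds.

Ma asks whether the index depends on $k_0$, and whether it always equals the period \cite[Questions 6.1, 6.2]{Ma}. For a graph built from the truncated icosahedron he leaves three possibilities for the period and index \cite[Example 6.3]{Ma}. He also asks whether the algebras attached to this graph and to $K_5$ are cyclic \cite[Question 6.5]{Ma}. The algebra for $K_5$ has degree $5$, so it is cyclic by the recent theorem of Belmans and Van den Bergh \cite{BV}.

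For the generic \emph{smooth} curve of genus $g$ in characteristic $0$, the period in degree $d$ is $\gcd(2g-2,d+1-g)$. This is due to Melo and Viviani \cite[Theorem 6.4]{MV} and refines a theorem of Mestrano and Ramanan \cite{MR}; see \cite{Ma2} for results on the index. Fringuelli and Viviani \cite{FV} computed the relative Picard group of the universal Picard stack over $\cM_{g,n}$ in every characteristic.

\subsection*{New results}

\begin{mainthm}\label{A}
For every proper, geometrically connected nodal curve $X$ over any field $k$,
\begin{align*}
\per\alpha_X&=\gcd_{e\in E,\ v\in V}\bigl([k_e:k],\ [k_v:k]\per\alpha_{C_v}\bigr),\\
\ind\alpha_X&=\gcd_{e\in E,\ v\in V}\bigl([k_e:k],\ [k_v:k]\ind\alpha_{C_v}\bigr).
\end{align*}
\end{mainthm}

If $C_v$ has genus $0$, then $\Pic^0_{C_v/k_v}$ is a point, represented by the trivial bundle, so $\alpha_{C_v}=0$. For Ma's generic curve, $\Pi$ acts on $\Gamma$ through the full automorphism group. Hence his bounds can be replaced by an equality.

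\begin{corollary}\label{cor}
For every totally degenerate curve $X$ over any field $k$,
\[\per\alpha_X=\ind\alpha_X=\gcd_{s\in S}\,[k_s:k].\]
For the generic curve with dual graph $\Gamma$, this is the gcd of the sizes of the $\Aut\Gamma$-orbits of vertices and edges. In particular it does not depend on $k_0$.
\end{corollary}

This answers Ma's Questions 6.1 and 6.2. The gain over the loop bound can be exponential. For the graph of the $n$-cube, $n\ge4$, the period is $\gcd(2^n,n2^{n-1})\ge2^{n-1}$. The loop bound gives at most $2n$, because an element of $(\Z/2)\wr S_n$ of $2$-power order has order at most $2n$.

Proposition \ref{alld} computes the period and index for totally degenerate curves in all other multidegrees as well. There they can differ (Example \ref{differ}). For generic curves they never differ, whatever the genera of the components.

\begin{mainthm}\label{B}
Let $k_0$ be any field. Let $\Gamma$ be a stable graph with vertex genera $g_v$ and set of legs $\Lambda$. Let $G$ be a group of automorphisms of $\Gamma$, possibly permuting the legs, and let $\bd=(d_v)$ be a $G$-invariant multidegree. If $X$ is a generic curve of type $(\Gamma,G)$ over $k_0$, as defined in \S\ref{generic}, then
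\[\per\alpha_X^{\bd}=\ind\alpha_X^{\bd}=N,\]
where
\[N=\gcd_{e\in E\sqcup\Lambda,\ v\in V}\Bigl(|Ge|,\ \ |Gv|\,(2g_v-2),\ \ |Gv|\,(d_v+1-g_v)\Bigr).\]
\end{mainthm}

Take for $G$ the group of all automorphisms fixing the legs and $\bd$. Then Theorem \ref{B} covers every component of the Picard scheme of the generic curve of every stratum of $\overline{\cM}_{g,n}$. The case of the open stratum is the known one, and the proof uses \cite{FV} for components of positive genus.

Now let $\Gamma$ be a stable graph with all $g_v=0$ and no legs. Take $G=\Aut\Gamma$ and $\bd=0$. Let $D_\Gamma$ be the division algebra representing $\alpha_X$ at the generic point. Its degree is $N=\gcd_{s\in S}|Gs|$.

\begin{mainthm}\label{C}
Suppose that $\Aut\Gamma$ has a subgroup $(\Z/p)^r$, with $p$ prime and $r\ge2$, acting freely on $S$. If $p=\operatorname{char}k_0$, suppose also that $p^{r+1}\nmid N$. Then $D_\Gamma$ is not cyclic.

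In particular, let $\Gamma$ be the graph of the truncated icosahedron with each edge between two hexagons doubled. Over every $k_0$, the algebra $D_\Gamma$ has period and index $60$ and is not cyclic.
\end{mainthm}

This settles Ma's Example 6.3 and the remaining half of his Question 6.5. It says nothing about cyclicity in prime degree.

The proofs rest on one observation. The Picard stack of a nodal curve is open in a vector bundle over the Picard stack of the disjoint union of its normalization and its nodes. Restricting to the zero section removes the gluing data without changing the period or the index.

\section{Weights and gluing}

We describe period and index by twisted sheaves, as in \cite[\S3.1]{Li}. For the use of weights on moduli stacks of bundles, compare \cite{Ho}.

A \emph{weighted stack} is a nonempty connected algebraic stack $\cY$, smooth and of finite presentation over a field, with a central homomorphism from $\Gm$ to its inertia. Morphisms of weighted stacks must respect these homomorphisms. In our examples $\Gm$ acts by scaling line bundles.

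Every coherent sheaf on $\cY$ is canonically a direct sum of sheaves of \emph{weight} $w\in\Z$, on which $t\in\Gm$ acts by $t^w$. Rank means generic rank. Define
\begin{align*}
\per\cY&=\gcd\{w:\ \cY\text{ has a line bundle of weight }w\},\\
\ind\cY&=\gcd\{\rk\cF:\ \cF\text{ is a coherent sheaf of weight }1\text{ on }\cY\}.
\end{align*}

\begin{lemma}\label{weights}
Let $\cY$ be a weighted stack over $k$.
\begin{enumerate}
\item[(a)] Let $f:\cY'\to\cY$ be a morphism of weighted stacks. The rank of a coherent sheaf of weight $w$ on $\cY$ is an integer combination of ranks of coherent sheaves of weight $w$ on $\cY'$. Moreover $\per\cY'\mid\per\cY$ and $\ind\cY'\mid\ind\cY$.
\item[(b)] If $\cY'$ is a nonempty open substack of $\cY$, or of a vector bundle of weight $0$ over $\cY$, then $\per\cY'=\per\cY$ and $\ind\cY'=\ind\cY$.
\item[(c)] If $K/k$ is finite separable and $\cY_K$ is connected, then $\per\cY\mid[K:k]\per\cY_K$ and $\ind\cY\mid[K:k]\ind\cY_K$.
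\item[(d)] Suppose $\cY$ is a $\Gm$-gerbe over an algebraic space, with class $\alpha$ at the generic point. The ranks of coherent sheaves of weight $w$ are exactly the nonnegative multiples of $\ind(w\alpha)$. Moreover $\per\cY=\per\alpha$ and $\ind\cY=\ind\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\cY$ is smooth, a coherent sheaf $\cF$ is a perfect complex. As such it has constant rank, because $\cY$ is connected. Hence $\rk\cF=\sum_i(-1)^i\rk L_if^*\cF$. If $\cF$ has weight $w$, so does each $L_if^*\cF$. This proves the first assertion and the one about indices. For periods, pull back line bundles.

(b) A coherent sheaf of weight $w$ on an open substack extends to a coherent sheaf on the whole stack \cite[Corollaire 15.5]{LMB}. The weight $w$ summand of an extension is again an extension. If the rank is one, its double dual is a line bundle of weight $w$, by smoothness. Together with (a), this shows that open immersions preserve both invariants. For the total space of a vector bundle of weight $0$, apply (a) to the projection and to the zero section.

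(c) Pushforward along $\cY_K\to\cY$ preserves weights and multiplies ranks by $[K:k]$. The determinant of the pushforward of a line bundle of weight $w$ has weight $[K:k]w$.

(d) Over the generic point, sheaves of weight $w$ are $w\alpha$-twisted vector spaces. Their ranks are exactly the multiples of $\ind(w\alpha)$. They spread out to an open substack and then extend as in (b). In particular a line bundle of weight $w$ exists if and only if $w\alpha=0$.
\end{proof}

Let $\cB$ be a connected smooth Deligne--Mumford stack of finite presentation over a field. Let $C\to\cB$ be a smooth projective family of possibly disconnected curves. Let $D\subset C$ be a divisor and $D\to\Sigma$ an \'etale double cover, with $D$ and $\Sigma$ finite \'etale over $\cB$. The pushout $\cX=C\sqcup_D\Sigma$ is a family of nodal curves with singular locus $\Sigma$. Every proper nodal curve over a field arises in this way from its normalization.

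Fix a locally constant multidegree $\bd$. Let $\cP$ be the stack of line bundles of multidegree $\bd$ on $\cX/\cB$. Let $\cQ$ be the stack whose objects over $T\to\cB$ are pairs $(L,M)$, with $L$ a line bundle of multidegree $\bd$ on $C_T$ and $M$ a line bundle on $\Sigma_T$. Both stacks are smooth and of finite type over $\cB$, with geometrically connected fibres. We let $\Gm$ act on $\cQ$ by scaling $L$ and $M$ simultaneously.

\begin{proposition}\label{glue}
We have $\per\cP=\per\cQ$ and $\ind\cP=\ind\cQ$.
\end{proposition}

\begin{proof}
The exact sequence $0\to\cO_{\cX}\to\cO_C\oplus\cO_\Sigma\to\cO_D\to0$ consists of $\cB$-flat sheaves, so the pushout commutes with base change. By Milnor patching \cite[Th\'eor\`eme 2.2]{Fe}, line bundles on $\cX_T$ are equivalent to triples $(L,M,\phi)$, where $L$ and $M$ are line bundles on $C_T$ and $\Sigma_T$ and
\[\phi:M|_{D_T}\xrightarrow{\ \sim\ }L|_{D_T}.\]
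Allow $\phi$ to be an arbitrary homomorphism. The resulting stack is the total space of a vector bundle on $\cQ$, namely the pushforward of $M^{-1}|_{D_T}\otimes L|_{D_T}$ along the finite \'etale map $D_T\to T$. This bundle has weight $0$, and $\cP$ is the open substack where $\phi$ is invertible. Apply Lemma \ref{weights}(b).
\end{proof}

\section{Curves over an arbitrary field}

Take $\cB=\Spec k$ and $\cX=X$. By Lemma \ref{weights}(d) and Proposition \ref{glue}, the period and index of $\alpha_X^{\bd}$ are those of $\cQ$.

Over $k^{\rm sep}$, every object of $\cQ$ has automorphism group $\Gm^S$. So the pullback of a coherent sheaf $\cF$ on $\cQ$ to $k^{\rm sep}$ is a finite direct sum of eigensheaves $\cF_m$, indexed by characters $m\in\Z^S$. The group $\Pi$ permutes these summands. Let $\Pi_m$ be the stabilizer of $m$ and $k_m$ its fixed field. Then $\cF_m$ descends to $\cQ_{k_m}$ and has weight $|m|=\sum_s m_s$. Grouping terms into orbits gives
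\begin{align}
\rk\cF&=\sum_{m\in\Z^S/\Pi}[k_m:k]\,\rk\cF_m,\label{rank}\\
|m|&=\sum_{s\in S/\Pi_m}[k_mk_s:k_m]\,m_s.\label{total}
\end{align}

\begin{proof}[Proof of Theorem \ref{A}]
Here $\bd=0$. For $s\in V$, let $\cP_s$ be the stack of degree $0$ line bundles on $C_s/k_s$, and put $\alpha_s=\alpha_{C_s}$. For $s\in E$, let $\cP_s=B\Gm$ over $k_s$, and put $\alpha_s=0$. We must show
\[\per\cQ=\gcd_{s\in S}\bigl([k_s:k]\per\alpha_s\bigr),\qquad \ind\cQ=\gcd_{s\in S}\bigl([k_s:k]\ind\alpha_s\bigr).\]

Over $k_s$, the element $s$ singles out a connected component of $C\sqcup\Sigma$. Restriction to that component is a morphism of weighted stacks $\cQ_{k_s}\to\cP_s$. By Lemma \ref{weights}(a), (c) and (d), each left side above divides the corresponding right side.

Conversely, let $K/k_s$ be a finite extension. Extending a line bundle by the trivial bundle on all other components gives a morphism
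\[\iota_s:(\cP_s)_K\longrightarrow\cQ_K.\]
It is a morphism of weighted stacks if we let $\Gm$ act on $\cQ_K$ by scaling only the component $s$. For this action $\cF_m$ has weight $m_s$.

\emph{Period.} A line bundle on $\cQ$ has a single character $m$, which is $\Pi$-invariant. Pulling back by $\iota_s$, with $K=k_s$, shows that $\per\alpha_s\mid m_s$. So its weight $|m|=\sum_{s\in S/\Pi}[k_s:k]m_s$ is divisible by the required gcd.

\emph{Index.} Let $\cF$ have weight $1$. Fix $m$ with $\cF_m\neq0$, so that $|m|=1$. Fix a prime $\ell$, with valuation $\nu_\ell$. By \eqref{total} there is $s\in S$ such that, with $K=k_mk_s$, both $m_s$ and $[K:k_m]$ are prime to $\ell$. Lemma \ref{weights}(a) and (d), applied to $\iota_s$, give
\[\ind\bigl(m_s(\alpha_s)_K\bigr)\ \big|\ \rk\cF_m.\]
Multiplying a Brauer class by an integer prime to $\ell$ does not change the $\ell$-part of its index. Also $\ind\alpha_s$ divides $[K:k_s]\ind((\alpha_s)_K)$. Therefore
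\[\nu_\ell\bigl([k_s:k]\ind\alpha_s\bigr)\le\nu_\ell\bigl([K:k]\rk\cF_m\bigr)=\nu_\ell\bigl([k_m:k]\rk\cF_m\bigr).\]
Since $\ell$ was arbitrary, the required gcd divides every term of \eqref{rank}. So it divides $\rk\cF$.
\end{proof}

\begin{remark}
In Ma's setting the period can also be checked by group cohomology. Let $G=\Aut\Gamma$, let $H$ be the set of half-edges, and let $I$ be the kernel of the sum map $\Z^S\to\Z$. The barycentric subdivision of $\Gamma$ gives an exact sequence $0\to H_1(\Gamma,\Z)\to\Z^H\to I\to0$. Permutation lattices have vanishing $H^1$. Hence $H^1(G,I)$ is cyclic of order $\gcd_s|Gs|$, generated by the coboundary of $1\in\Z$, and it injects into $H^2(G,H_1(\Gamma,\Z))$. The image of this generator is the extension class of \cite[\S3.3]{Ma}. For generic algebras attached to a transitive $G$-set, the analogous value of the period is recorded in \cite[\S3]{LRRS}.
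\end{remark}

Now let $X$ be totally degenerate and $\bd$ any invariant multidegree. For $v\in V$ put $\beta_v=d_v[C_v]\in\Br(k_v)$, where $[C_v]$ is the class of the conic $C_v$. For $e\in E$ put $\beta_e=0$. For $m\in\Z^S$ define
\[\beta(m)=\sum_{s\in S/\Pi_m}m_s\,\cores_{k_mk_s/k_m}\bigl((\beta_s)_{k_mk_s}\bigr)\in\Br(k_m).\]

\begin{proposition}\label{alld}
For a totally degenerate curve $X$ over any field $k$,
\begin{align*}
\per\alpha_X^{\bd}&=\gcd\{\,|m|:\ m\in(\Z^S)^\Pi,\ \beta(m)=0\,\},\\
\ind\alpha_X^{\bd}&=\gcd\{\,[k_m:k]\ind\beta(m):\ m\in\Z^S,\ |m|=1\,\}.
\end{align*}
\end{proposition}

\begin{proof}
The stack of degree $d_v$ line bundles on $C_v$ is a $\Gm$-gerbe over $k_v$ with class $\beta_v$. So $\cQ$ is a gerbe over $k$ banded by the torus $R=\prod_{s\in S/\Pi}\mathrm{Res}_{k_s/k}\Gm$. Its class is $(\beta_s)_s\in H^2(k,R)=\prod_{s\in S/\Pi}\Br(k_s)$.

The character $m:R_{k_m}\to\Gm$ is the product over $s\in S/\Pi_m$ of the $m_s$-th powers of the norms from $k_mk_s$ to $k_m$. Norms induce corestrictions, so $m$ sends the class of $\cQ$ to $\beta(m)$. Thus coherent sheaves on $\cQ_{k_m}$ with character $m$ are $\beta(m)$-twisted vector spaces, and their ranks are the multiples of $\ind\beta(m)$.

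A line bundle on $\cQ$ has a single invariant character, which gives the first formula. The second follows from \eqref{rank} and from pushforward along $\cQ_{k_m}\to\cQ$.
\end{proof}

\begin{example}\label{differ}
Let $C_0$ be the conic $x^2+y^2+z^2=0$ over $\mathbb Q$. Let $q$ be its closed point $(1:\sqrt2:\sqrt{-3})$, of degree $4$, and let $K=\mathbb Q(\sqrt2)$. Put $X=(C_0)_K\sqcup_{q_K}q$, viewed over $\mathbb Q$. Geometrically, $X$ consists of two lines $v,v'$ meeting in four nodes. We claim that for $\bd=(1,1)$,
\[\per\alpha_X^{\bd}=2,\qquad\ind\alpha_X^{\bd}=4.\]
Every invariant $m$ has even $|m|$. For $m=v+v'$ we have $\beta(m)=\cores_{K/\mathbb Q}[C_0]_K=2[C_0]=0$. So the period is $2$.

Now let $|m|=1$. If some edge contributes an odd term to \eqref{total}, then $4\mid[k_m:\mathbb Q]$. Otherwise $m_v+m_{v'}$ is odd, so $K\subset k_m$ and $\beta(m)=[C_0]_{k_m}$. The real field $K$ does not split $C_0$, so $[k_m:K]\ind\beta(m)$ is even. In both cases $4$ divides $[k_m:\mathbb Q]\ind\beta(m)$. The value $4$ is attained when $m$ is a single edge.
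\end{example}

\section{The generic curve of a stratum}

\subsection{Generic curves}\label{generic}
A \emph{stable graph} $\Gamma$ consists of a finite set of vertices $V$, genera $g_v\ge0$, a finite set of half-edges $H=\bigsqcup_vH_v$, and an involution of $H$. The two-element orbits of the involution are the edges $E$, and its fixed points are the legs $\Lambda$. We require $\Gamma$ to be connected and $2g_v-2+|H_v|>0$ for all $v$.

Let $G$ be a group of permutations of $V\sqcup H$ preserving this structure. Over $k_0$ put
\[\cM_\Gamma=\prod_{v\in V}\cM_{g_v,H_v},\qquad\cB=[\cM_\Gamma/G],\]
where $G$ acts by relabelling. The disjoint union of the universal curves descends to a family $C\to\cB$. Gluing along the edges gives a family $\cX\to\cB$ as in Section 2. If $G$ is the group of all automorphisms fixing the legs, then $\cB$ is the stratum of $\overline{\cM}_{g,n}$ with dual graph $\Gamma$; see \cite[XII.10]{ACG}.

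Choose a scheme $B$ that is a nonempty open substack of a vector bundle over $\cB$. A \emph{generic curve of type $(\Gamma,G)$} is the fibre $X$ of $\cX$ over the function field $k=k_0(B)$. Our results hold for every choice of $B$.

If $\cB$ is generically a scheme, we may use the zero vector bundle. This gives the usual generic curve, the one used in \cite{Ma}. In general, let $\mathcal E$ be the pushforward of $\omega_{\cX/\cB}(\Lambda)^{\otimes3}$, a line bundle which is very ample on the fibres. The frame bundle of $\mathcal E$ is open in $\mathcal E^{\oplus\rk\mathcal E}$ and has trivial stabilizers. So it is an algebraic space and contains a dense open scheme $B$.

This extra freedom is needed even for some graphs of valence $4$. For a cycle with doubled edges, exchanging every pair of parallel edges acts trivially on $\cM_\Gamma$, since double transpositions act trivially on $\cM_{0,4}$.

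\subsection{One vertex}
In this subsection $k_0$ is algebraically closed. Let $J$ be a finite set with $2g-2+|J|>0$. Let $\cY_{g,J,d}$ be the stack of smooth genus $g$ curves with distinct marked points indexed by $J$ and a line bundle of degree $d$. Let $\cY^+_{g,J,d}$ be the same stack with the marked points \emph{allowed to coincide}; the curve is still smooth. It is a fibre power of the universal curve over the stack of unpointed curves with a degree $d$ line bundle. So it is a weighted stack, and it contains $\cY_{g,J,d}$ as an open substack.

Let $\pi$ be the universal curve, $\cL$ the universal line bundle, and $x_j$ the marked sections. Consider the line bundles
\[\xi_j=x_j^*\cL,\qquad\lambda=\det R\pi_*\cL,\qquad\kappa=\langle\cL,\cL\rangle,\]
where the last is the Deligne pairing. Their weights are $1$, $d+1-g$ and $2d$.

\begin{theorem}[Fringuelli--Viviani {\cite[Theorem B]{FV}}]\label{FV}
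Let $g\ge1$, in any characteristic. The group $\Pic(\cY_{g,J,d})/\Pic(\cM_{g,J})$ is free abelian. A basis is $\{\lambda,\kappa\}\cup\{\xi_j\}_{j\in J}$ if $g\ge2$, and $\{\lambda\}\cup\{\xi_j\}_{j\in J}$ if $g=1$.
\end{theorem}

This is the case of the torus $\Gm$ in the cited theorem. It is stated there as an exact sequence: $\kappa$ and the $\xi_j$ are independent, and the quotient by their span is $\Z$ for $g\geq2$ and $\Z/2$ for $g=1$, generated by $\lambda$. For $g=1$, Deligne's Riemann--Roch formula gives $\kappa=2\lambda$ modulo $\Pic(\cM_{1,J})$, which yields the basis above.

\begin{lemma}\label{vertex}
Let a finite group $G_0$ act on $J$. Let $\cN$ be a line bundle of weight $w$ on $\cY^+_{g,J,d}$ whose isomorphism class is $G_0$-invariant. Then $w$ lies in the ideal of $\Z$ generated by $2g-2$, $d+1-g$ and the orbit sizes $|G_0j|$, $j\in J$.
\end{lemma}

\begin{proof}
Suppose $g\ge1$. Restrict $\cN$ to $\cY_{g,J,d}$ and expand its class in the basis of Theorem \ref{FV}, as $b\lambda+c\kappa+\sum a_j\xi_j$, with $c=0$ if $g=1$. The group $G_0$ fixes $\lambda$ and $\kappa$ and permutes the $\xi_j$. So $a_j$ is constant on orbits. Line bundles from $\cM_{g,J}$ have weight $0$, hence
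\[w=(b+2c)(d+1-g)+c(2g-2)+\sum_ja_j.\]
This lies in the stated ideal.

Suppose $g=0$. If $d$ is even, the ideal is $\Z$, so let $d$ be odd. The natural $\mathrm{SL}_2$-action on $(\mathbb P^1,\cO(d))$ defines a $G_0$-equivariant morphism
\[[(\mathbb P^1)^J/\mathrm{SL}_2]\longrightarrow\cY^+_{0,J,d}.\]
The pullback of $\cN$ to $(\mathbb P^1)^J$ is $\boxtimes_j\cO(a_j)$, with $a_j$ constant on orbits. Its $\mathrm{SL}_2$-linearization is the natural one, because $\mathrm{SL}_2$ has no nontrivial characters. So the central subgroup scheme $\mu_2$ acts on it by the character $\sum a_j\bmod 2$.

On the other hand, $\mu_2$ acts trivially on $\mathbb P^1$ and scales $\cO(d)$ by the character $d\equiv1\bmod2$. So it acts on the pullback of $\cN$ by the character $w\bmod2$. Thus $w\equiv\sum a_j\pmod 2$. Since $2g-2=-2$, this proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Let $\cP$ and $\cQ$ be the stacks of Section 2 for $\cX/\cB$. The stack $\cP\times_{\cB}B$ is open in a vector bundle of weight $0$ over $\cP$. It is also a $\Gm$-gerbe over the algebraic space $\Pic^{\bd}_{\cX_B/B}$, with class $\alpha_X^{\bd}$ at the generic point. By Lemma \ref{weights} and Proposition \ref{glue},
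\[\per\alpha_X^{\bd}=\per\cQ,\qquad\ind\alpha_X^{\bd}=\ind\cQ.\]
The period of a Brauer class divides its index. So it suffices to prove $\ind\cQ\mid N$ and $N\mid\per\cQ$.

\emph{The index divides $N$.} Let $(L,M)$ be the universal pair over $\cQ$. An orbit $Ge$ of edges or legs defines a finite \'etale cover of $\cB$ of degree $|Ge|$, contained in $\Sigma$ or in $C$ respectively. Restrict $M$, respectively $L$, to this cover and push forward to $\cQ$. This gives a sheaf of weight $1$ and rank $|Ge|$.

An orbit $Gv$ defines an open and closed subfamily of $C$. Let $\pi$ be its projection, after base change to $\cQ$. The sheaves $R^i\pi_*(L\otimes\omega_\pi^{\otimes j})$ have weight $1$. By Riemann--Roch, the alternating sum of their ranks is
\[|Gv|\bigl(d_v+1-g_v+j(2g_v-2)\bigr).\]
Taking $j=0$ and $j=1$ completes the proof that $\ind\cQ\mid N$.

\emph{$N$ divides the period.} Line bundles pull back under extension of $k_0$, so we may assume $k_0$ algebraically closed. Put
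\[\cY_v^+=\cY^+_{g_v,H_v,d_v},\qquad\cY^+=\prod_{v\in V}\cY^+_v\times\prod_{e\in E}B\Gm.\]
The group $G$ acts on $\cY^+$ by relabelling. The stack $\cQ$ is the open substack of $[\cY^+/G]$ where the marked points are distinct. By Lemma \ref{weights}(b), it suffices to show that $N$ divides the weight $w$ of any line bundle on $[\cY^+/G]$.

Let $\cN$ be the pullback of such a line bundle to $\cY^+$. Its isomorphism class is $G$-invariant. The central torus $\Gm^S$ therefore acts on it by a $G$-invariant character $(w_s)_{s\in S}$, and
\begin{equation}\label{wsum}
w=\sum_{v\in V/G}|Gv|\,w_v+\sum_{e\in E/G}|Ge|\,w_e.
\end{equation}
The edge terms are divisible by $N$.

To treat the vertex terms, we construct a $G$-fixed point $y$ of $\cY^+$. For each pair $(g,d)$, choose a smooth curve of genus $g$, a point on it, and a line bundle of degree $d$. In the factor $\cY_v^+$, take the choice for $(g_v,d_v)$ and put \emph{all} marked points at the chosen point. In each factor $B\Gm$, take the trivial line. Relabelling fixes this point $y$.

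Let $\iota_v:\cY^+_v\to\cY^+$ be the identity in the factor $v$, and constant with value given by $y$ in the other factors. It commutes with the stabilizer $G_v$. Hence $\iota_v^*\cN$ has a $G_v$-invariant class, and its weight is $w_v$. For $h\in H_v$ we have $|Gv|\,|G_vh|=|Gh|$. So Lemma \ref{vertex} shows that $|Gv|\,w_v$ is an integer combination of
\[|Gv|(2g_v-2),\qquad|Gv|(d_v+1-g_v),\qquad|Gh|\quad(h\in H_v).\]
Either $h$ is a leg, or $h$ lies on an edge $e$ and $|Gh|$ is a multiple of $|Ge|$. So all these numbers are divisible by $N$. By \eqref{wsum}, $N\mid w$. \qed

\section{Non-cyclicity}

In this section all $g_v=0$, there are no legs, and $\bd=0$. Let $X/k$ be a generic curve of type $(\Gamma,G)$, and let $F$ be the function field of $\Pic^0_{X/k}$. For a $G$-torsor $\tau$ over a field $K$, let $S_\tau$ and $H_\tau$ be the finite \'etale $K$-schemes obtained by twisting $S$ and $H$.

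The next proposition is an analogue of the specialization property of generic crossed products; see \cite[\S3]{LRRS}.

\begin{proposition}\label{versal}
Suppose $\alpha_X$ is split by a Galois extension of $F$ with finite group $\Phi$. Let $K\supset k_0$ be an infinite field, $\tau$ a $G$-torsor over $K$, and $\beta\in\ker(\Br K\to\Br S_\tau)$. Then $\beta$ is split by a Galois extension of $K$ whose group is a subgroup of $\Phi$.
\end{proposition}

\begin{proof}
Let $\alpha$ be the class of the Picard gerbe over $P=\Pic^0_{\cX_B/B}$. By spreading out, there are a dense open subscheme $W\subset P$ and a $\Phi$-torsor $W'\to W$ with $\alpha|_{W'}=0$. It suffices to find $x\in W(K)$ with $\alpha(x)=\beta$. A connected component of the fibre $W'_x$ then gives the required extension.

The image $B'$ of $W$ in $B$ is nonempty and open. We first find $b\in B'(K)$ at which the $G$-torsor $\cM_\Gamma\to\cB$ has fibre $\tau$. Let $Y\subset\mathbb A^H$ be the open set of tuples $(z_h)$ whose coordinates are distinct within each $H_v$. Marking the points $z_h$ on copies of $\mathbb P^1$ gives a $G$-equivariant surjection $Y\to\cM_\Gamma$.

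Twisting by $\tau$ gives a surjection $Y_\tau\to\cB_K$, along which $\cM_\Gamma\to\cB$ pulls back to the constant torsor $\tau$. The variety $Y_\tau$ is open in the affine space $\mathrm{Res}_{H_\tau/K}\mathbb A^1$. The fibre product $Y_\tau\times_{\cB}B'$ is nonempty and open in a vector bundle over $Y_\tau$. It therefore has a $K$-point, and we take $b$ to be its image.

Next we work in the fibre $P_b$. Consider the tori $R=\mathrm{Res}_{S_\tau/K}\Gm$ and $U=\mathrm{Res}_{H_\tau/K}\Gm$. For the curve $\cX_b$, the stack $\cQ$ is $BR$. The proof of Proposition \ref{glue} identifies the Picard stack of multidegree $0$ with $[U/R]$. Here $R$ acts through the homomorphism
\[R\to U,\qquad(t_s)_{s\in S}\mapsto\bigl(t_{v(h)}\,t_{e(h)}^{-1}\bigr)_{h\in H},\]
where $v(h)$ and $e(h)$ are the vertex and the edge of $h$. Since $\Gamma$ is connected, the kernel is the diagonal $\Gm$. With $T=R/\Gm$ we get exact sequences
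\[1\to T\to U\to P_b\to1,\qquad1\to\Gm\to R\to T\to1.\]
For $x\in P_b(K)$, the fibre $[U_x/R]$ of the Picard stack is the gerbe of liftings of the $T$-torsor $U_x$ to $R$. So, up to sign, $x\mapsto\alpha(x)$ is the composite of the connecting maps
\[P_b(K)\longrightarrow H^1(K,T)\longrightarrow\Br K.\]
The first map is onto, since $H^1(K,U)=0$. The second has image $\ker(\Br K\to\Br S_\tau)$. Hence the set of $x\in P_b(K)$ with $\alpha(x)=\beta$ is nonempty and stable under $U(K)$. Since $U$ is rational and $K$ is infinite, this set is Zariski dense in $P_b$. It therefore meets the nonempty open set $W_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $D_\Gamma$ is cyclic. Let $A\subset\Aut\Gamma$ act freely on $S$. Let $K'/K$ be a Galois extension with group $A$, where $K\supset k_0$ is infinite. For the induced $\Aut\Gamma$-torsor $\tau$, the scheme $S_\tau$ is a disjoint union of copies of $\Spec K'$. Proposition \ref{versal} gives:
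\begin{itemize}
\item[$(*)$] every class in $\Br K$ split by $K'$ is split by a cyclic extension of $K$ of degree dividing $N$.
\end{itemize}
We contradict $(*)$. The test algebras are those of Amitsur \cite{Am} and of Amitsur and Saltman \cite{AS}. We include the arguments to cover every base field $k_0$.

\emph{Case $p\ne\operatorname{char}k_0$.} Take $A\cong(\Z/p)^2$ inside the given subgroup. A Sylow pro-$p$ subgroup $\Theta$ of the absolute Galois group of $\overline{k_0}((t_1))\cdots((t_4))$ is isomorphic to $\Z_p^4$. Let $K$ be its fixed field. It contains $\mu_p$. So for each open subgroup $\Theta'\subset\Theta$, the $p$-torsion in the Brauer group of its fixed field is
\[H^2(\Theta',\mathbb F_p)=\textstyle\bigwedge^2\Hom(\Theta',\mathbb F_p),\]
compatibly with restriction.

Choose a basis $\chi_1,\dots,\chi_4$ of $\Hom(\Theta,\mathbb F_p)$ and put $\beta=\chi_1\wedge\chi_3+\chi_2\wedge\chi_4$. This class is split by the $A$-extension $K'$ defined by $\chi_1$ and $\chi_2$. If $\Theta/\Theta'$ is cyclic, the image of $\Theta'$ in $\Theta/p\Theta=\mathbb F_p^4$ has dimension at least $3$. It is then not isotropic for the symplectic form $\beta$. So no cyclic extension splits $\beta$, contradicting $(*)$.

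\emph{Case $p=\operatorname{char}k_0$.} Let $A=(\Z/p)^r$ be the given subgroup. Apply Theorem \ref{B} to $(\Gamma,A)$. It gives a class of period and index $p^r$ over a field $K_0\supset k_0$. By Corollary \ref{cor}, the associated $A$-torsor over $K_0$ splits this class. As the index is $|A|$, this torsor is the spectrum of a field $K_0'$. The underlying division algebra is therefore a crossed product $\Delta=\bigoplus_{\sigma\in A}\Delta_\sigma$, with $\Delta_0=K_0'$.

Consider the $\Z^r$-graded domain
\[\Omega=\bigoplus_{i\in\Z^r}\Delta_{i\bmod p}\,t^i\ \subset\ \Delta[t_1^{\pm1},\dots,t_r^{\pm1}].\]
Its centre is $Z=K_0[t_1^{\pm p},\dots,t_r^{\pm p}]$. Let $K$ be the fraction field of $Z$. Then $\Delta'=\Omega\otimes_ZK$ is a division algebra of degree $p^r$. It is a crossed product for the $A$-extension $K'=K_0'K$.

By $(*)$, a cyclic extension of degree dividing $N$ splits $\Delta'$, and hence so does its maximal $p$-subextension. Since $p^{r+1}\nmid N$, this subextension has degree exactly $p^r$, and $\Delta'$ is cyclic. So $\Delta'$ contains a noncentral element $x$ with $x^p$ central.

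Clearing denominators, we may assume $x\in\Omega$. We may also delete the homogeneous components of $x$ that lie in $Z$, since $(x-z)^p=x^p-z^p$ for $z\in Z$. Let $ut^i$ be the lexicographically leading term of $x$. Then $ut^i\notin Z$. The leading term of $x^p$ is $u^pt^{pi}$, so $u^p\in K_0$.

If $i\equiv0\bmod p$, then $u\in K_0'$, and separability gives $u\in K_0$. This contradicts $ut^i\notin Z$. So conjugation by $u$ acts nontrivially on $K_0'$, and hence on some subextension $K_1/K_0$ of degree $p$. Then $K_1$ and $u$ generate a central simple $K_0$-subalgebra of $\Delta$ of degree $p$. By the double centralizer theorem, $\Delta$ is a tensor product of algebras of degrees $p$ and $p^{r-1}$. Since $r\ge2$, its period divides $p^{r-1}$. This is a contradiction.

\emph{The truncated icosahedron.} Its rotation group $A_5$ acts simply transitively on the $60$ vertices. Orient the edges of each pentagon counterclockwise, as seen from outside. Give the two copies of each doubled edge opposite orientations. Then $A_5$ acts on $\Gamma$ preserving these orientations. An element fixing an edge must fix its endpoints, so $A_5$ acts freely on $S$.

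Every $\Aut\Gamma$-orbit in $S$ therefore has size divisible by $60$, and $V$ is an orbit of size $60$. So the period and index equal $N=60$. Finally $A_5$ contains $(\Z/2)^2$ and $8\nmid60$, so the first part of the theorem applies in every characteristic.
\end{proof}

\begin{thebibliography}{LRRS}

\bibitem[Am]{Am} S.~A. Amitsur, \emph{On central division algebras}, Israel J. Math. 12 (1972), 408--420.

\bibitem[AS]{AS} S.~A. Amitsur and D. Saltman, \emph{Generic abelian crossed products and $p$-algebras}, J. Algebra 51 (1978), 76--87.

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba and P. Griffiths, \emph{Geometry of algebraic curves, Volume II}, Springer, 2011.

\bibitem[BV]{BV} P. Belmans and M. Van den Bergh, \emph{Division algebras of degree 5 are cyclic}, arXiv:2612.05994.

\bibitem[Fe]{Fe} D. Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France 131 (2003), 553--585.

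\bibitem[FV]{FV} R. Fringuelli and F. Viviani, \emph{The Picard group of the universal moduli stack of principal bundles on pointed smooth curves}, arXiv:2002.07494.

\bibitem[Ho]{Ho} N. Hoffmann, \emph{Rationality and Poincar\'e families for vector bundles with extra structure on a curve}, Int. Math. Res. Not. (2007).

\bibitem[LMB]{LMB} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Li]{Li} M. Lieblich, \emph{Twisted sheaves and the period-index problem}, Compos. Math. 144 (2008), 1--31.

\bibitem[LRRS]{LRRS} M. Lorenz, Z. Reichstein, L.~H. Rowen and D.~J. Saltman, \emph{Fields of definition for division algebras}, J. London Math. Soc. (2) 68 (2003), 651--670.

\bibitem[Ma1]{Ma} Q. Ma, \emph{Brauer class over the Picard scheme of totally degenerate stable curves}, arXiv:1911.04186.

\bibitem[Ma2]{Ma2} Q. Ma, \emph{Some properties of a Brauer class}, arXiv:1908.03131.

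\bibitem[MV]{MV} M. Melo and F. Viviani, \emph{The Picard group of the compactified universal Jacobian}, Doc. Math. 19 (2014); arXiv:1007.4519.

\bibitem[MR]{MR} N. Mestrano and S. Ramanan, \emph{Poincar\'e bundles for families of curves}, J. Reine Angew. Math. 362 (1985), 169--178.

\end{thebibliography}

\end{document}
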